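# Partitions of {1, …, n} with Prescribed Sizes and Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vectors of sums that occur when $\{1,\dots,n\}$ is partitioned into $k$ parts of given sizes. A convex order inequality, known as the slack condition, is necessary for such a vector. We prove that it is also sufficient whenever every part has at least 100 elements. For equal sums, it follows that the conjectured characterization of distance magic complete $k$-partite graphs on $n$ vertices, which has counterexamples for every rational ratio $n/k$ in $(2,24/7)$, is true for all $n\ge 200k$.

## 1 Introduction

Partitioning the first $n$ integers into sets with given sums is an old theme in combinatorics. Much less is known when the sizes of the sets are also prescribed. For a vector $p=(p_1,\dots,p_k)$ of positive integers with sum $n$, write

$$
\mathcal D(p)=\{(\Sigma A_1,\dots,\Sigma A_k): A_1,\dots,A_k \text{ partition } \{1,\dots,n\},\ |A_i|=p_i\},
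$$

where $\Sigma A$ is the sum of the elements of $A$.

The *equal sum partition problem* asks whether $\mathcal D(p)$ contains a constant vector. Suppose that $p_1\le\dots\le p_k$ and that $\bar s=n(n+1)/(2k)$ is an integer, and put $P_j=p_1+\dots+p_j$. The $j$ smallest parts cannot collect more than the $P_j$ largest numbers, so it is necessary that

$$
\sum_{x=n-P_j+1}^{n}x\ \ge\ j\bar s,\qquad j=1,\dots,k. \tag{1.1}
$$

This *slack condition* was conjectured to be sufficient when $p_1\ge2$; see Anholcer, Cichacz and Peterin (2016) and Kotlar (2016). It is sufficient for $k\le 3$ (Miller, Rodger and Simanjuntak (2003)) and for $k=4$ (Kotlar (2016)).

Ebrahem, Hoory and Kotlar (2024) found counterexamples, and Hoory and Kotlar (2026) gave infinite families of them for every rational ratio $n/k$ in $(2,24/7)$. The latter paper also proves sufficiency, by randomized rounding, when $k$ is fixed, all sizes grow linearly with $n$, and (1.1) holds in a strong sense. To our knowledge it has remained open whether counterexamples exist with $n/k$ arbitrarily large, or even whether a fixed $k\ge5$ can have infinitely many.

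Condition (1.1) is a convex order inequality, and our approach comes from a continuous problem governed by the same order. Mao, Wang and Wang (2019) showed that convex order is the only restriction on the law of a sum of three or more dependent standard uniform random variables, although this is false for two. They cut the problem at points where the inequality is tight, and reduce what remains to extreme cases by taking mixtures. We follow this plan, with three arithmetic progressions as the three summands. Since partitions cannot be mixed, we use mixtures only to verify a linear inequality, and we build the partition itself by exchanges.

Section 3 contains our two main results. The first determines the whole set $\mathcal D(p)$ when every part has at least 100 elements. It allows any number of parts and needs no room in the inequalities. The second shows that (1.1) is sufficient for $n\ge200k$, which answers both questions above in the negative. Section 4 proves an auxiliary exchange result. Section 5 treats distance magic graphs and optimally balanced partitions.

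We do not determine the best constants. In particular, the equal sum problem remains open in general for $24/7\le n/k<200$. We expect that 100 can be replaced by 3, but our construction needs spare elements in every part and does not prove this.

## 2 Preliminaries and notation

Write $[n]=\{1,\dots,n\}$ and $T(x)=x(x+1)/2$. For a vector $x$ and an index set $I$, let $x(I)=\sum_{i\in I}x_i$. For a sequence $\sigma_0,\dots,\sigma_k$, let

$$
\Delta\sigma(I)=\sum_{i\in I}(\sigma_i-\sigma_{i-1}).
$$

The sizes $p_i$ are in arbitrary order unless stated otherwise, and $P_j=p([j])$, with $P_0=0$. Define

$$
\mathcal C(p)=\{s\in\mathbb Z^k:\ s([k])=T(n),\ \ s(I)\ge T(p(I))\text{ for all }I\subset[k]\}.
$$

Any $q$ distinct positive integers have sum at least $T(q)$, which gives the following fact.

**Lemma 2.1.** *For every $p$, we have $\mathcal D(p)\subset\mathcal C(p)$.*

The *sorted partition* has parts $\{P_{i-1}+1,\dots,P_i\}$, whose sums we denote by $h_i$. An *inversion* of $I\subset[k]$ is a pair $l<i$ with $l\notin I$ and $i\in I$. Let $\operatorname{inv}_p(I)$ be the sum of $p_lp_i$ over all inversions. Counting the skipped elements below each element of the parts in $I$ gives

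$$
h(I)=T(p(I))+\operatorname{inv}_p(I). \tag{2.1}
$$

The *slacks* of a vector $s$ are $\sigma_j=s([j])-T(P_j)$ for $j=0,\dots,k$. Thus

$$
s_i=h_i+\sigma_i-\sigma_{i-1}. \tag{2.2}
$$

We call $s$ *ordered* if $s_1/p_1\le\dots\le s_k/p_k$.

The next lemma says that an ordered vector uses at most half of the room in (2.1). The extreme points in its proof are well known; see Kleiner, Moldovanu and Strack (2021), and Chirivì, Kumar and Maffei (2017) for a similar use of them.

**Lemma 2.2.** *Let $s\in\mathbb R^k$ be ordered, with $\sigma_k=0$ and all $\sigma_j\ge0$. Then*

$$
\Delta\sigma(I)\ge-\tfrac12\operatorname{inv}_p(I)\qquad\text{for all }I\subset[k].
$$

*Proof.* Parametrize $s$ by $(\sigma_1,\dots,\sigma_{k-1})$. The hypotheses are the $2(k-1)$ linear constraints

$$
\sigma_j\ge0,\qquad s_j/p_j\le s_{j+1}/p_{j+1},\qquad j=1,\dots,k-1.
$$

They imply $s([j])\le P_j(n+1)/2$, so they define a polytope. It suffices to prove the claim at its vertices.

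If $\sigma_j=0$, then (2.2) gives $s_j/p_j\le h_j/p_j<h_{j+1}/p_{j+1}\le s_{j+1}/p_{j+1}$. Hence the two constraints with index $j$ are never both tight. A vertex has at least $k-1$ tight constraints, so it has exactly one for each $j$.

At a vertex, the zeros of $\sigma$ therefore cut $[k]$ into intervals $J$, and $s_i/p_i=h(J)/p(J)$ for $i\in J$. Comparing midpoints in the sorted partition, we get

$$
\sigma_i-\sigma_{i-1}=s_i-h_i=\frac{p_i}{2}\Big(\sum_{l\in J,\ l>i}p_l-\sum_{l\in J,\ l<i}p_l\Big),\qquad i\in J.
$$

Sum this over $i\in I$. The terms with $l\in I$ cancel in pairs, and each remaining negative term is $-p_lp_i/2$ for a different inversion of $I$. ∎

By (2.1), (2.2) and Lemma 2.2, an ordered integer vector with total $T(n)$ belongs to $\mathcal C(p)$ exactly when all its slacks are nonnegative. Equivalently, the law with mass $p_i/n$ at $s_i/p_i$ is smaller in convex order than the uniform law on $[n]$.

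We also use an elementary fact.

**Lemma 2.3.** *The sums of the $a$-element subsets of $a+b$ consecutive integers take every integer value from their minimum to their minimum plus $ab$.*

*Proof.* Any subset other than the highest one has an element that can be raised by one. The highest and lowest sums differ by $ab$. ∎

## 3 Partitions into large parts

We state the results in Section 3.1 and prove them in Section 3.2.

### 3.1 Main results

The first result shows that the inclusion in Lemma 2.1 is an equality once the parts exceed an absolute size.

**Theorem 3.1.** *If $p_i\ge100$ for all $i$, then $\mathcal D(p)=\mathcal C(p)$.*

For equal sums, the slack condition itself forces the smallest part to be large when $n/k$ is large. This gives the second result.

**Theorem 3.2.** *Let $p_1\le\dots\le p_k$ have sum $n$, and suppose that $k$ divides $T(n)$. If $n\ge200k$, or if $p_1\ge100$, then $[n]$ has a partition into parts of sizes $p_1,\dots,p_k$ with equal sums if and only if (1.1) holds.*

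**Remark 3.1.** The counterexamples of Hoory and Kotlar (2026) show that 200 cannot be replaced by a number below $24/7$. They have $n/k>2$, and hence $p_1\ge2$ by (1.1). So 100 cannot be replaced by 2 in Theorem 3.1.

### 3.2 Proofs of the main results

We start from a nearly sorted partition whose sums are correct modulo 5. We then redistribute three of the five residue classes by means of the following proposition, which is proved in Section 4.

**Proposition 3.3.** *Let $r_1,\dots,r_k$ be positive integers with sum $m$. Let $t\in\mathbb Z^k$ satisfy $t(I)\ge3T(r(I))$ for all $I\subset[k]$, with equality for $I=[k]$. Then there are three partitions $(X_1^c,\dots,X_k^c)$ of $[m]$, indexed by $c=-1,0,1$, such that*

$$
|X_i^c|=r_i\qquad\text{and}\qquad\sum_c\Sigma X_i^c=t_i\qquad\text{for all }i.
$$

Call $R_b=\{5b-1,5b,5b+1\}$, for $b\in\mathbb Z$, a *rung*. The remaining integers, those congruent to 2 or 3 modulo 5, are *spare*.

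A *cut at $P$* is a set of integers obtained from $\{x\le P\}$ by replacing some elements of $(P-15,P]$ with equally many elements of $(P,P+15]$. Its *excess* is the sum of the added elements minus the sum of the removed ones. The cut is *$d$-aligned* if it contains every rung with $5b\le P-d$ and is disjoint from every rung with $5b>P+d$.

**Lemma 3.4.** *For all integers $P$ and $\sigma\ge0$, there is a cut at $P$, with excess $e\in[0,31]$, for which one of the following holds.*

*(i) The cut is $0$-aligned, $e\le\sigma$, and $e\equiv\sigma\pmod 5$.*

*(ii) The cut is $4$-aligned and $e=\sigma$.*

*Proof.* By periodicity, assume $P\in\{-1,0,1,2,3\}$. Start from $\{x\le P\}$. If $P=0$, replace $-2$ with $1$. If $P=-1$, replace $-1$ with $2$. The resulting cut is $0$-aligned, and the spare integers inside it are smaller than those outside.

Let $\alpha_1>\dots>\alpha_4$ be the four largest spare integers inside, and $\beta_1<\dots<\beta_4$ the four smallest outside. Replace $\alpha_i$ with $\beta_i$ for all $i$ in one of the five sets $\emptyset$, $\{1\}$, $\{2\}$, $\{1,3\}$, $\{2,4\}$. This gives five $0$-aligned cuts, with the following excesses.

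| $P$ | excesses |
|---|---|
| $1,\ 3$ | $0,\ 4,\ 6,\ 18,\ 22$ |
| $2$ | $0,\ 1,\ 9,\ 12,\ 28$ |
| $-1,\ 0$ | $3,\ 4,\ 12,\ 15,\ 31$ |

Each row contains every residue modulo 5. If the entry congruent to $\sigma$ is at most $\sigma$, then (i) holds. Otherwise, start again from $\{x\le P\}$ and consider two cases.

(a) Suppose $P\in\{1,2,3\}$. Then $\sigma\le23$. By Lemma 2.3, replacements within $\{-3,\dots,8\}$ give every excess from 0 to 35. Only $R_0$ and $R_1$ are affected, so these cuts are $4$-aligned.

(b) Suppose $P\in\{-1,0\}$. Then $\sigma\le12$ or $\sigma\in\{16,21,26\}$. Replacements within $\{-3,\dots,3\}$ give every excess from 0 to 12. Replacing $-7$ with $7$ as well gives every excess from 14 to 26. Only $R_0$ is affected, so these cuts are $4$-aligned.

In both cases (ii) holds. ∎

*Proof of Theorem 3.1.* Let $s\in\mathcal C(p)$, and relabel the parts so that $s$ is ordered.

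For $0<j<k$, apply Lemma 3.4 to $P_j$ and $\sigma_j$, obtaining a cut $S_j$ with excess $e_j$. For $j=0$ and $j=k$, take $S_j=\{x\le P_j\}$ and $e_j=0$. Then

$$
\tau_j=\sigma_j-e_j
$$

is a nonnegative multiple of 5, and $\tau_0=\tau_k=0$. Every $S_j$ is $4$-aligned, and $S_j$ is $0$-aligned whenever $\tau_j>0$.

Since all $p_i\ge30$, the cuts are nested. The sets $A_i=S_i\setminus S_{i-1}$ thus partition $[n]$ and have sizes $p_i$. By (2.2),

$$
\Sigma A_i=h_i+e_i-e_{i-1}=s_i-(\tau_i-\tau_{i-1}). \tag{3.1}
$$

Let $\alpha<\beta$ be consecutive zeros of $\tau$, and put $J=\{\alpha+1,\dots,\beta\}$. We correct the sums of the parts in $J$ by redistributing elements among these parts only. Doing this for each such $J$ proves the theorem. If $|J|=1$, the sum is already correct by (3.1), so assume $|J|\ge2$.

Consider the rungs $R_b$ with $P_\alpha+4<5b\le P_\beta-4$. By alignment, such a rung is contained in the part $A_i$ for which $P_{i-1}<5b\le P_i$. Let $r_i$ be the number of these rungs in $A_i$. Since $|J|\ge2$, the number $r_i$ counts the multiples of 5 among at least $p_i-4$ consecutive integers. Hence

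$$
5r_i\ge p_i-8\ge0.92\,p_i. \tag{3.2}
$$

Put $m=r(J)$ and write these rungs as $R_{b_0+1},\dots,R_{b_0+m}$. Their numbers $1,\dots,m$ are divided among the parts in $J$ according to the sorted partition with sizes $(r_i)_{i\in J}$. Let $g_i$ be the sums of that partition, and set

$$
t_i=3g_i+\frac{\tau_i-\tau_{i-1}}5\in\mathbb Z,\qquad i\in J.
$$

We check the hypothesis of Proposition 3.3. For $I\subset J$, with inversions taken within $J$, identity (2.1) gives

$$
5\big(t(I)-3T(r(I))\big)=15\operatorname{inv}_r(I)+\Delta\tau(I). \tag{3.3}
$$

If $I$ has no inversion, then $I=\{\alpha+1,\dots,j\}$ for some $j\ge\alpha$. In this case (3.3) equals $\tau_j\ge0$, and it vanishes for $I=J$.

Now suppose that $I$ has $\nu\ge1$ inversions. The set $I'=[\alpha]\cup I$ has exactly the same inversions in $[k]$, and $\Delta\tau(I')=\Delta\tau(I)$ because $\tau_\alpha=0$. Each maximal interval of $I'$ that does not start at 1 produces an inversion, so there are at most $\nu+1\le2\nu$ such intervals in total. Each contributes at most 31 to $\Delta e(I')$. Lemma 2.2 now yields

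$$
\Delta\tau(I)=\Delta\sigma(I')-\Delta e(I')\ge-\tfrac12\operatorname{inv}_p(I')-62\nu .
$$

Therefore (3.3) is at least the sum of $15r_lr_i-\frac12p_lp_i-62$ over the inversions of $I$. By (3.2), each of these terms is at least

$$
\big(0.6\cdot0.92^2-0.5\big)p_lp_i-62=0.00784\,p_lp_i-62>0,
$$

as $p_lp_i\ge10^4$.

Proposition 3.3 thus provides partitions $(X_i^c)_{i\in J}$ of $[m]$. Remove the $m$ rungs from their parts, and give part $i$ the elements

$$
5(b_0+x)+c,\qquad x\in X_i^c,\quad c=-1,0,1.
$$

Every removed element is used exactly once. Part $i$ receives $r_i$ elements of each of the three residue classes, which is what it lost. Its size is therefore unchanged, and its sum increases by $5(t_i-3g_i)=\tau_i-\tau_{i-1}$. By (3.1), its sum is now $s_i$.

Hence $s\in\mathcal D(p)$. The reverse inclusion is Lemma 2.1. ∎

*Proof of Theorem 3.2.* We have already seen that (1.1) is necessary. Conversely, assume (1.1). It can be rewritten as

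$$
(k-j)\bar s\ge T(n-P_j),\qquad j=1,\dots,k.
$$

Any $k-j$ parts have total size at most $n-P_j$, so $(\bar s,\dots,\bar s)\in\mathcal C(p)$. The case $j=1$ of (1.1) gives $p_1n\ge\bar s$, that is, $p_1\ge(n+1)/(2k)$. Thus $p_1\ge100$ under either hypothesis, and Theorem 3.1 applies. ∎

## 4 Exchanges among three copies of an interval

This section proves Proposition 3.3. The use of chains of exchanges goes back to Hall (1952). The final step is Muirhead's classical argument by unit transfers; see Marshall, Olkin and Arnold (2011).

Consider a cubic bipartite multigraph whose two sides are $m$ *bins* and the *levels* $1,\dots,m$. By König's theorem, its edges split into three perfect matchings. The *load* of a bin is the sum of the levels of its three edges.

One bin is *marked*. A *move* takes an edge from the marked bin to a level $b+1$ and an edge from another bin to the level $b$. It exchanges the levels of these two edges and passes the mark to the other bin. A sequence of moves carrying the mark from bin $i$ to bin $j\ne i$ lowers the load of $i$ by one, raises the load of $j$ by one, and changes no other load.

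**Lemma 4.1.** *If the marked bin is adjacent to the level $a+1$, where $1\le a<m$, then some sequence of moves leads to a marked bin adjacent to the level $a$.*

*Proof.* Let $u$ be the marked bin, and let $f$ be an edge from $u$ to $a+1$. If $u$ is adjacent to $a$, there is nothing to prove. If another bin has two edges to $a$, one move suffices. We may therefore assume that $u$ and the three neighbours of $a$ are four distinct bins, which we call *ports*.

Let $G$ be obtained by deleting the level $a$ and the edge $f$. In $G$, the ports and the level $a+1$ have degree 2, and all other vertices have degree 3.

*Step 1: chains.* Given two disjoint matchings $U$ and $D$ of $G$, write $x\to x'$ if, for some $b$, the bin $x$ is matched to $b+1$ in $D$ and the bin $x'$ is matched to $b$ in $U$. Each bin has at most one successor and at most one predecessor. The bins thus split into directed cycles and maximal directed paths. We call these paths *chains*; a chain may consist of one bin.

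It suffices to find $U$ and $D$ with a chain from one port to a different port. Indeed, if the first port is not $u$, pass the mark to it using $f$ and its edge to $a$. This leaves $G$ intact, and every unmarked port is then adjacent to $a$. Now make the moves along the chain. They use distinct edges of $G$, and they end with a marked port that is still adjacent to $a$.

*Step 2: a first pair of matchings.* Split the original graph into perfect matchings $U,D,N$ with $f\in D$. Let $v,w,z$ be the neighbours of $a$ in $U,D,N$, respectively. Restricted to $G$:

- $U$ covers every vertex except $v$;
- $D$ covers every vertex except $u$, $w$ and $a+1$;
- $N$ covers every vertex except $z$.

Call a level $b$ of $G$ *free* if $b+1$ is not a level of $G$, that is, if $b=m$ or $b=a-1$. A chain starts either at $v$ or at a bin matched in $U$ to a free level. Both $u$ and $w$ end chains. If one of these two chains starts at $v$, we are done. So assume that both start at bins matched in $U$ to free levels.

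*Step 3: an alternating search.* Put $F=U\cup D$. Starting from $z$, follow edges of $F$ from bins to levels, and edges of $N$ from levels to bins. Let $B$ be the set of bins reached, including $z$, and let $Y$ be the set of levels reached. Then $N$ matches $Y$ onto $B\setminus\{z\}$, and every edge of $G$ at $B$ ends in $Y$.

Let $\rho$ be the number of ports in $B$. Let $\varepsilon=1$ if $a+1\in Y$, and $\varepsilon=0$ otherwise. The number of edges of $G$ leaving $B\cup Y$ is

$$
(3|Y|-\varepsilon)-(3|B|-\rho)=\rho-3-\varepsilon. \tag{4.1}
$$

Hence $\rho\ge3$, so $B$ contains $u$ or $w$.

Take the chain ending at such a port. Let $x$ be its first bin in $B$, and let $W$ be the part of the chain before $x$. The bin $x$ is matched in $U$ to some level $y\in Y$. If $W$ is empty, then $y$ is free. Otherwise $W$ lies outside $B$, its first bin is matched in $U$ to a free level, and its last bin is matched in $D$ to $y+1$.

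*Step 4: a second pair of matchings.* Let $F'$ be the symmetric difference of $F$ and an alternating path from $z$ to $y$ found in Step 3. This lowers the degrees of $z$ and $y$ by one and keeps all other degrees. Thus $F'$ consists of even cycles and paths. The ends of the paths are the four ports and the levels $a+1$ and $y$, except that if $y=a+1$, this level is isolated.

We split $F'$ into matchings $U'$ and $D'$ with two properties:

(a) $D'$ does not cover $a+1$, and $U'$ does not cover $y$;

(b) at every bin outside $B$, the matchings $U'$ and $D'$ agree with $U$ and $D$.

Property (a) prescribes the matching of one end edge of at most two paths. If $a+1$ and $y$ are the ends of the same path, that path has even length, so the two prescriptions are compatible.

For (b), keep the old splitting on each component of $F'$ disjoint from $B\cup Y$. This is consistent with (a), and it suffices if no edge leaves $B\cup Y$. Otherwise, (4.1) shows that exactly one edge leaves, all ports are in $B$, and $a+1\notin Y$. The path of $F$ starting at $a+1$ ends at a port, so it enters $B\cup Y$ through this edge. Its initial segment, up to and including this edge, also begins the path of $F'$ starting at $a+1$, and (a) splits it as before. No other component of $F'$ crosses the boundary of $B\cup Y$. This proves (b).

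*Step 5: conclusion.* The matching $U'$ covers all $m-2$ levels of $G$ other than $y$, and it covers all $m-4$ bins that are not ports. Hence two ports are covered only by $U'$, and the other two only by $D'$. The latter two ports start two different chains for $(U',D')$.

Since $D'$ does not cover $a+1$, a chain can end only at one of the following:

- a port covered by $U'$;
- the bin matched in $D'$ to the level 1;
- the bin matched in $D'$ to the level $y+1$.

If $W$ is empty, then $y$ is free and the third case does not occur. Otherwise, (b) shows that the chain ending in the third case is $W$. The first bin of $W$ is covered by $U'$, so $W$ is neither of our two chains.

At most one of our two chains ends in the second case. The other joins two different ports, and Step 1 completes the proof. ∎

*Proof of Proposition 3.3.* Replace part $i$ by $r_i$ bins, with integer targets that sum to $t_i$ and differ by at most one.

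We claim that any $d$ bins have total target at least $3T(d)$. Fix the bins chosen from all parts except part $i$, and take the $q$ bins of part $i$ with the smallest targets. The total target minus $3T(d)$ is a concave function of $q$, since its second difference is at most $1-3$. Its minimum is therefore attained at $q=0$ or $q=r_i$. Treating the parts in turn reduces the claim to the hypothesis on $t$.

Number the bins so that their targets satisfy $y_1\le\dots\le y_m$. Begin with the graph in which bin $b$ has three edges to level $b$. Its load vector $x$ satisfies

$$
x([l])\le y([l])\quad\text{for all }l,\qquad x([m])=y([m]). \tag{4.2}
$$

Suppose that a graph satisfies (4.2) and $x\ne y$. Let $j$ be the first index with $x_j\ne y_j$, so that $x_j<y_j$. Let $i$ be the first index with $x_i>y_i$. Then $i>j$ and $x_i>y_i\ge y_j>x_j$. Consequently, bin $j$ is adjacent to a level $b$ and bin $i$ is adjacent to a level above $b$.

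Mark $i$ and apply Lemma 4.1 repeatedly until the marked bin is adjacent to $b+1$, stopping earlier if the mark reaches $j$. If it has not reached $j$, the edges of $j$ are unchanged, and one more move marks $j$.

We have transferred one unit of load from $i$ to $j$. This preserves (4.2), which was strict for $j\le l<i$, and it decreases $\sum_b|x_b-y_b|$ by two. After finitely many transfers, $x=y$.

Split the final graph into three perfect matchings, indexed by $c=-1,0,1$. Take $X_i^c$ to be the set of levels that matching $c$ joins to the bins of part $i$. ∎

**Remark 4.1.** The proof uses $O(m^2)$ transfers, each with at most $m$ applications of Lemma 4.1. Each application needs only a decomposition into perfect matchings and graph searches. The partitions in Theorems 3.1 and 3.2 can therefore be found deterministically in time polynomial in $n$.

## 5 An application

A graph on $n$ vertices is *distance magic* if its vertices can be labelled bijectively by $[n]$ so that the sum of the labels of the neighbours is the same at every vertex. In the complete multipartite graph $K_{p_1,\dots,p_k}$, this sum is $T(n)$ minus the sum of the labels in the vertex's own part. Theorem 3.2 therefore gives the following characterization.

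**Corollary 5.1.** *Let $p_1\le\dots\le p_k$ have sum $n\ge200k$. Then $K_{p_1,\dots,p_k}$ is distance magic if and only if $k$ divides $T(n)$ and (1.1) holds. In particular, for each $k$ the conjectured characterization has at most finitely many counterexamples.*

When equal sums are impossible, one may ask for the most balanced partition. Theorem 3.1 gives the optimal values.

**Proposition 5.2.** *If $100\le p_1\le\dots\le p_k$, then*

$$
\min_{s\in\mathcal D(p)}\max_i s_i=\max_{1\le j\le k}\left\lceil\frac{T(n-P_{k-j})}{j}\right\rceil
$$

*and*

$$
\max_{s\in\mathcal D(p)}\min_i s_i=\min_{1\le j\le k}\left\lfloor\frac{T(n)-T(n-P_j)}{j}\right\rfloor .
$$

*Proof.* We first show that, for $u\in\mathbb Z^k$, some $s\in\mathcal D(p)$ satisfies $s\le u$ if and only if $u(I)\ge T(p(I))$ for all $I$. Necessity follows from Lemma 2.1.

For sufficiency, lower the coordinates of $u$ one unit at a time for as long as these inequalities remain true. In the final vector $s$, every index belongs to a set $I$ for which equality holds. The function $I\mapsto T(p(I))$ is supermodular, so equality also holds for unions of such sets, and hence for $[k]$. Thus $s\in\mathcal C(p)=\mathcal D(p)$.

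Taking all $u_i$ equal to an integer $M$ gives the first formula. For the second, note that the reflection $x\mapsto n+1-x$ replaces $s_i$ by $(n+1)p_i-s_i$. Hence all sums can be made at least $M$ exactly when $u_i=(n+1)p_i-M$ satisfies the criterion. This reads

$$
M|I|\le T(n)-T(n-p(I))\qquad\text{for all }I.
$$

Among sets of size $j$, the strongest condition comes from $I=[j]$, which gives the second formula. ∎
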